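\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\sk}{sk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}

\title{Markov equivalence in matrix multiplication time for MAGs\\ and near-cubic time for ADMGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal ancestral graphs (MAGs) and acyclic directed mixed graphs (ADMGs) represent conditional independences among observed variables when other variables are hidden. Two such graphs are \emph{Markov equivalent} if they represent the same independences. For graphs with $n$ vertices and $e$ edges, the best previous tests of equivalence take $O(n^3)$ time for MAGs and $O(n^4)$ time for dense ADMGs. We give a deterministic test for MAGs that takes $n^{\omega+o(1)}$ time, where $\omega<2.372$ is the exponent of matrix multiplication, and a version for sparse graphs that takes $O(n+e^{1.407})$ time. For ADMGs and summary graphs we give a randomized $O(n^3\log n)$ algorithm that finds an equivalent MAG, and hence tests equivalence. Two reductions show that the exponents $\omega$ and $3$ are conditionally optimal. A smaller exponent for MAGs would carry over to triangle detection. A smaller exponent for ADMGs, even those with $O(n)$ edges, would give an exponential improvement on exhaustive search for the satisfiability of arbitrary branching programs.
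\end{abstract}

\section{INTRODUCTION}

A directed acyclic graph (DAG) describes a set of conditional independences among random variables. If some of the variables are hidden or selected upon, the independences among the others need not be those of any DAG. They can always be described by a \emph{maximal ancestral graph} (MAG), in which edges may also be bidirected or undirected \citep{richardson2002}. \emph{Acyclic directed mixed graphs} (ADMGs) and \emph{summary graphs} \citep{wermuth2011} serve the same purpose and keep more of the causal structure. Many graphs describe the same independences, and methods based on conditional independence cannot tell them apart. Deciding whether two graphs are \emph{Markov equivalent} in this sense is therefore a basic step in structure learning.

For DAGs the problem can be solved in near-linear time \citep{chickering1995}. For MAGs with $n$ vertices and $e$ edges, \citet{spirtes1997} characterized equivalence by discriminating paths, and \citet{ali2009} gave an $O(ne^4)$ algorithm. \citet{hu2020} found a characterization by heads and tails, which reduced the cost to $O(ne^2)$. They also showed how to convert an ADMG or summary graph into an equivalent MAG in $O(n^2(n+e))$ time. Later, \citet{claassen2022} obtained linear time for MAGs of bounded degree, and \citet{wienobst2022} obtained $O(n^3)$ for all MAGs. To our knowledge the best worst-case bounds have since remained $O(n^3)$ for MAGs and $O(n^4)$ for ADMGs.

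This paper lowers both exponents, to the matrix multiplication exponent $\omega$ for MAGs and to $3$ for ADMGs and summary graphs. We also show that neither can be lowered again without a breakthrough on a well-studied problem. The algorithm for MAGs is deterministic. The near-cubic algorithm for ADMGs is randomized; without randomness we obtain the exponent $1+\omega$.

Section \ref{sec:def} fixes terminology. Section \ref{sec:main} states the results and proves the criterion that we use for MAGs. Section \ref{sec:alg} gives the algorithms and their analysis. The appendix contains the two reductions and the proof of one auxiliary lemma.

\section{DEFINITIONS}\label{sec:def}

\subsection{Graphs}

A graph $\G$ has vertex set $\V=\{1,\dots,n\}$, $n\ge2$, and may have directed ($\to$), bidirected ($\leftrightarrow$) and undirected edges. There are no loops, and no edge is repeated. Two vertices are \emph{adjacent} if some edge joins them, and a set is \emph{complete} if its vertices are pairwise adjacent. The \emph{skeleton} is the undirected graph of adjacencies. We write $N(v)$ for the set of vertices adjacent to $v$, and $N[v]=N(v)\cup\{v\}$. The \emph{parents}, \emph{siblings} and \emph{ancestors} of $v$ are
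\begin{align*}
\pa_\G(v)&=\{w: w\to v\},\\
\sib_\G(v)&=\{w: w\leftrightarrow v\},\\
\an_\G(v)&=\{w: w\to\cdots\to v \text{ or } w=v\}.
\end{align*}
Operators of this kind are applied to sets by taking unions, and we drop the subscript when the graph is clear. If $w\to v$ then $v$ is a \emph{child} of $w$. For $v\in W\subseteq\V$, the \emph{district} $\dis_W(v)$ consists of $v$ and the vertices joined to it by a path of bidirected edges inside $W$. If $B$ is an undirected graph, $B[W]$ is its subgraph induced by $W$.

As in \citet{hu2020}, a \emph{summary graph} is a graph without directed cycles in which no endpoint of an undirected edge has a parent or a sibling. An \emph{ADMG} is a summary graph with no undirected edges.

\subsection{Separation Criterion}

The vertices of a path are distinct. A nonendpoint of a path is a \emph{collider} if both of its edges on the path have an arrowhead at it, and a \emph{noncollider} otherwise. A path $\langle x,v,y\rangle$ on which $v$ is a collider is an \emph{unshielded collider} if $x$ and $y$ are nonadjacent.

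\begin{definition}
Two vertices $a,b\notin C$ are \emph{m-separated} by $C$ if every path between them has a noncollider in $C$ or a collider outside $\an(C)$. Two graphs on $\V$ are \emph{Markov equivalent} if they have the same m-separations.
\end{definition}

\subsection{MAGs}

\begin{definition}
A summary graph is \emph{ancestral} if no vertex is an ancestor of one of its siblings. It is \emph{maximal} if every two nonadjacent vertices are m-separated by some set. A \emph{MAG} is a summary graph with both properties.
\end{definition}

Thus our MAGs may contain undirected edges. An ancestral graph has at most one edge between any two vertices. A path $\langle x,q_1,\dots,q_m,b,y\rangle$ with $m\ge1$ is a \emph{discriminating path} for $b$ if $x$ and $y$ are nonadjacent and every $q_j$ is both a collider on the path and a parent of $y$.

A path between $a$ and $b$ is \emph{inducing} if each of its nonendpoints is a collider and lies in $\an(\{a,b\})$. The \emph{projection} $\G^m$ of a summary graph $\G$ keeps the undirected edges of $\G$. Every other pair $a,b$ that is joined by an inducing path receives the edge $a\to b$ if $a\in\an_\G(b)$, the edge $b\to a$ if $b\in\an_\G(a)$, and the edge $a\leftrightarrow b$ otherwise.

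\subsection{Model Of Computation}

We use a random access machine with words of $\Theta(\log n)$ bits. Graphs are given by adjacency lists, and $e=O(n^2)$ is the largest number of edges in an input graph. Two $n\times n$ matrices with entries in $\{0,1\}$ can be multiplied over the integers in $n^{\omega+o(1)}$ time, where $2\le\omega<2.372$ \citep{alman2025}. A recent preprint states that $\omega\le 9/4$ \citep{openai2026}. Our proofs do not depend on the value of $\omega$, and our numerical exponents use the published bound.

\section{MARKOV EQUIVALENCE}\label{sec:main}

\subsection{Previous Work}

We rely on two known results about graphical models. The first is due to \citet{spirtes1997}; see also \citet[Section 4]{ali2009}.

\begin{theorem}\label{thm:sr}
Two MAGs are Markov equivalent exactly when they have the same skeleton, they have the same unshielded colliders, and there is no path that is discriminating for a vertex $b$ in both graphs but has $b$ as a collider in only one.
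\end{theorem}

The second concerns the projection of \citet{richardson2002}. The description of its edges is from \citet[Lemma 3.7 and Appendix B]{hu2020}. Write
\[
\tail(v)=\bigl(\dis_{\an(v)}(v)\cup\pa(\dis_{\an(v)}(v))\bigr)\setminus\{v\}.
\]

\begin{theorem}\label{thm:proj}
If $\G$ is a summary graph, then $\G^m$ is a MAG that is Markov equivalent to $\G$ and has the same ancestor sets and undirected edges. Its other edges are determined by $\G$ as follows:
\begin{itemize}
\item[(i)] $w\to v$ in $\G^m$ if and only if $w\in\tail(v)$;
\item[(ii)] $v\leftrightarrow w$ in $\G^m$ if and only if neither vertex is an ancestor of the other and $w\in\dis_{\an(\{v,w\})}(v)$.
\end{itemize}
\end{theorem}

In particular, $\G$ is maximal if and only if it has the same skeleton as $\G^m$, and it is a MAG if and only if $\G=\G^m$.

\subsection{Markov Equivalence Of MAGs}

Our first main result is the following.

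\begin{theorem}\label{thm:mag}
Markov equivalence of two MAGs can be decided deterministically within each of the following time bounds:
\begin{itemize}
\item[(i)] $n^{\omega+o(1)}$;
\item[(ii)] $O(n)+e^{2\omega/(\omega+1)+o(1)}$;
\item[(iii)] $O(n+e+\tau)$, where $\tau$ is the number of triangles in the skeleton of the first graph.
\end{itemize}
\end{theorem}

The first two bounds are $O(n^{2.372})$ and $O(n+e^{1.407})$. The third needs no matrix multiplication. It is $O(n+e^{3/2})$ for every graph and $O(n)$ for graphs of bounded degree.

To prove the theorem we restate Theorem \ref{thm:sr} in terms of set intersections and connected components. Let $\G_1$ and $\G_2$ be MAGs with the same skeleton. Let $B$ be the undirected graph on $\V$ whose edges are the pairs that are bidirected in both, and define
\begin{align*}
A_i(v)&=\pa_{\G_i}(v)\cup\sib_{\G_i}(v)\qquad(i=1,2),\\
A_0(v)&=A_1(v)\cap A_2(v),\\
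P(y)&=\pa_{\G_1}(y)\cap\pa_{\G_2}(y),\\
R(y)&=\{b: b\leftrightarrow y\text{ in one of the graphs and }b\to y\text{ in the other}\}.
\end{align*}
So $x\in A_0(v)$ means that the edge between $x$ and $v$ has an arrowhead at $v$ in both graphs. The next proposition is a symmetric variant of the criterion of \citet{wienobst2022}. The ideas of examining only the edges recorded by $R$, and of using the bidirected components of parent sets, are theirs.

\begin{proposition}\label{prop:crit}
Two MAGs $\G_1,\G_2$ with the same skeleton are Markov equivalent if and only if both of the following hold:
\begin{itemize}
\item[(a)] $A_i(v)\subseteq N[y]$ whenever $i\in\{1,2\}$ and $y\in A_i(v)\setminus A_0(v)$;
\item[(b)] there is no vertex $y$ and component $K$ of $B[P(y)]$ such that $A_0(K)$ meets both $R(y)$ and $\V\setminus N[y]$.
\end{itemize}
\end{proposition}

\begin{proof}
A path $\langle x,v,y\rangle$ is an unshielded collider in $\G_i$ and not in the other graph exactly when $x,y$ are nonadjacent members of $A_i(v)$ and at least one of them lies outside $A_0(v)$. So (a) says that the unshielded colliders agree. It remains to show that (b) is the last condition of Theorem \ref{thm:sr}.

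Suppose that $\langle x,q_1,\dots,q_m,b,y\rangle$ is discriminating in both graphs and that $b$ is a collider on it in only one, say $\G_1$. The vertices $q_j$ lie in a single component $K$ of $B[P(y)]$. Moreover $x\in A_0(q_1)\setminus N[y]$ and $b\in A_0(q_m)$. In $\G_1$ we have $q_m\leftrightarrow b$ and $q_m\to y$. An edge $y\to b$ would make $q_m$ an ancestor of its sibling, so $b\leftrightarrow y$ in $\G_1$. In $\G_2$ the edge between $b$ and $y$ is not undirected, because $y$ has a parent. If it had an arrowhead at $b$, then, as $b$ is a noncollider, we would have $b\to q_m\to y$. This is incompatible with both $y\to b$ and $y\leftrightarrow b$. Hence $b\to y$ in $\G_2$, so $b\in R(y)$ and (b) fails.

Conversely, suppose that (b) fails. Then there is a path $q_1,\dots,q_m$ in $B[P(y)]$, with $m\ge1$, and there are vertices $x\in A_0(q_1)\setminus N[y]$ and $b\in A_0(q_m)\cap R(y)$. The four sets $\V\setminus N[y]$, $P(y)$, $R(y)$ and $\{y\}$ are disjoint. Hence $\langle x,q_1,\dots,q_m,b,y\rangle$ is a path, and it is discriminating in both graphs. In the graph with $b\to y$, the vertex $b$ is a noncollider. In the graph with $b\leftrightarrow y$, an edge $b\to q_m$ would make $b$ an ancestor of its sibling $y$. So $b\leftrightarrow q_m$ there, and $b$ is a collider.
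\end{proof}

For example, let both graphs contain $x\to q\to y$ and $q\leftrightarrow b$, with $b\leftrightarrow y$ in $\G_1$ and $b\to y$ in $\G_2$. Condition (a) holds. However, $P(y)=\{q\}$, $R(y)=\{b\}$ and $A_0(q)=\{x,b\}$, so (b) fails and the graphs are not equivalent. We complete the proof of Theorem \ref{thm:mag} in Section \ref{sec:c1}.

\subsection{Projection From ADMGs To MAGs}

The expensive part of the projection is Theorem \ref{thm:proj}(ii). It asks a connectivity question about a different induced subgraph for each pair of vertices, and each of these subgraphs may have order $n^2$ edges. Our second main result answers each question in $O(n\log n)$ time, after shared preprocessing.

\begin{theorem}\label{thm:admg}
Fix $\kappa>0$. There is a randomized algorithm that, given a summary graph $\G$, runs in $O(n^3\log n)$ time and outputs $\G^m$ with probability at least $1-n^{-\kappa}$. Its output is always a subgraph of $\G^m$. The projection can also be computed deterministically in $n^{1+\omega+o(1)}$ time.
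\end{theorem}

The proof is in Section \ref{sec:c2}. The randomized algorithm does not use matrix multiplication.

\subsection{Markov Equivalence Of ADMGs}

\begin{corollary}\label{cor:admg}
Markov equivalence of two ADMGs or summary graphs can be decided in $O(n^3\log n)$ time with error probability at most $n^{-\kappa}$, for any fixed $\kappa>0$. It can be decided deterministically in $n^{1+\omega+o(1)}$ time. The same bounds hold for deciding whether a summary graph is maximal, or is a MAG.
\end{corollary}

\begin{proof}
Compute both projections by Theorem \ref{thm:admg}, with $\kappa+1$ in place of $\kappa$. By Theorem \ref{thm:proj} it suffices to test these for equivalence, which takes $O(n^3)$ time by Theorem \ref{thm:mag}(iii). For the last statement, compare $\G$ with $\G^m$.
\end{proof}

\subsection{Lower Bounds}

A \emph{branching program} on $\nu$ Boolean variables is an acyclic directed multigraph with a start node and two sinks, called accept and reject. Each node other than a sink queries one variable, and has one outgoing arc for each of its two values. The program is \emph{satisfiable} if some input leads from the start to accept. Every formula built from $\wedge$, $\vee$ and $\neg$ can be written as a branching program of linear size.

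\begin{theorem}\label{thm:lower}
The following hold both for deterministic algorithms and for randomized algorithms with bounded error.
\begin{itemize}
\item[(i)] If Markov equivalence of MAGs without undirected edges can be decided in time $T(n)$, then a triangle in an undirected graph on $n$ vertices can be detected in time $T(2n)+O(n^2)$.
\item[(ii)] Let $0<\varepsilon\le1$. Suppose that one of the following can be done in $O(n^{3-\varepsilon})$ time for ancestral ADMGs with $e=O(n)$: deciding Markov equivalence, computing the projection, or deciding maximality. Then satisfiability of branching programs with $\nu$ variables and $\sigma\ge\nu$ nodes can be decided in time $O(\sigma^3\,2^{(1-\varepsilon/3)\nu})$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:lower}. The triangle detection hypothesis asserts that triangles cannot be detected in $O(n^{\omega-\varepsilon})$ time for any $\varepsilon>0$ \citep[see, for example,][Hypothesis A.1]{dudek2026}. Under this hypothesis the exponent in Theorem \ref{thm:mag}(i) is optimal.

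The conclusion of (ii) would improve exponentially on exhaustive search even for programs with $2^{\varepsilon\nu/18}$ nodes. If no such improvement is possible, then the exponent $3$ in Theorem \ref{thm:admg} and Corollary \ref{cor:admg} is optimal, already for sparse graphs. Branching programs were proposed as a basis for lower bounds by \citet{abboud2016}. We do not assume the Strong Exponential Time Hypothesis, since subexponential algorithms for CNF formulas of bounded width have recently been announced \citep[see the account in][]{kundu2026}. We know of no algorithm for general branching programs that is as fast as the one in (ii).

\section{ALGORITHMS}\label{sec:alg}

\subsection{MAGs}

For each ordered pair $(v,y)$ of adjacent vertices define
\[
c_i(v,y)=|A_i(v)\cap N(y)|\quad(i=0,1,2),\qquad r(v,y)=|A_0(v)\cap R(y)|.
\]
Algorithm 1 uses these counts to check Proposition \ref{prop:crit}.

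\begin{table}[ht]
\caption{Algorithm 1: test two MAGs for Markov equivalence}
\begin{center}
\fbox{\begin{tabular}{ll}
\textbf{Input}: & MAGs $\G_1,\G_2$ on $\V$\\
\textbf{Output}: & Whether they are Markov equivalent\\
1 & \textbf{if} the skeletons differ: \textbf{return} false;\\
2 & compute $c_0,c_1,c_2,r$ for all ordered pairs of adjacent vertices;\\
3 & compute the components of $B[P(y)]$ for all $y\in\V$;\\
4 & \textbf{for} each $v\in\V$, $i\in\{1,2\}$ and $y\in A_i(v)\setminus A_0(v)$:\\
5 & \quad \textbf{if} $c_i(v,y)<|A_i(v)|-1$: \textbf{return} false;\\
6 & \textbf{for} each $y\in\V$ and each component $K$ of $B[P(y)]$:\\
7 & \quad \textbf{if} $c_0(q,y)<|A_0(q)|$ for some $q\in K$ and $r(q',y)>0$ for some $q'\in K$:\\
8 & \quad\quad \textbf{return} false;\\
9 & \textbf{return} true
\end{tabular}}
\end{center}
\end{table}

\begin{proposition}\label{prop:alg1}
Algorithm 1 returns true if and only if $\G_1$ and $\G_2$ are Markov equivalent.
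\end{proposition}

\begin{proof}
Line 1 is justified by Theorem \ref{thm:sr}. If $y\in A_i(v)$, then $A_i(v)\subseteq N[y]$ exactly when $c_i(v,y)=|A_i(v)|-1$. So lines 4--5 check condition (a) of Proposition \ref{prop:crit}. If $q\in P(y)$ then $y\notin A_0(q)$, so $A_0(q)$ meets $\V\setminus N[y]$ exactly when $c_0(q,y)<|A_0(q)|$. So lines 6--8 check condition (b).
\end{proof}

Line 2 amounts to four matrix products. Line 3 involves paths of unbounded length in $n$ different subgraphs, and for it we use the following lemma.

\begin{lemma}\label{lem:batch}
Given an undirected graph $H$ on $h$ vertices and vertex sets $W_1,\dots,W_h$, spanning forests of all the graphs $H[W_j]$ can be computed deterministically in total time $h^{\omega+o(1)}$.
\end{lemma}

Here a spanning forest has one tree for each component. The same kind of task arises in finding asteroidal triples, which \citet{nogler2026} recently showed can be done in matrix multiplication time. We claim no novelty for the lemma, and prove it in Appendix \ref{app:batch} for completeness.

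\subsection{Complexity Of Algorithm 1}\label{sec:c1}

\begin{proof}[Proof of Theorem \ref{thm:mag}]
By bucket sorting the edges we can compare the skeletons in $O(n+e)$ time. In the same time we create one record for each edge, holding its type in both graphs, and build the lists $N(v)$, $A_i(v)$, $P(v)$ and $R(v)$ with pointers to these records. Lines 4--9 also take $O(n+e)$ time.

For (i) and (ii) we implement lines 2 and 3 with the degree threshold of \citet{ayz1997}. Given $\Delta\ge0$, call a vertex \emph{heavy} if its degree exceeds $\Delta$ and \emph{light} otherwise. Let $h$ be the number of heavy vertices. Every vertex $x$ counted by $c_i(v,y)$ or $r(v,y)$ forms a triangle $\{v,x,y\}$ in the skeleton. Likewise, every edge $\{v,x\}$ of $B[P(y)]$ forms a triangle with $y$. We treat separately the triangles that contain a light vertex and those that do not. To record connectivity we use an auxiliary undirected graph $\Lambda$, whose at most $e$ nodes are the pairs $(q,y)$ with $q\in P(y)$.

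To list the triangles with a light vertex, take each $y$ in turn and mark its neighbours, storing a pointer to the corresponding edge. For each light $v\in N(y)$, scan $N(v)$ for marked vertices $x$. Keep the triple only if $v$ is the least light vertex of the triangle and $y<x$, so that each triangle is kept once. The scans have total length $\sum_{v\text{ light}}|N(v)|^2\le2e\Delta$. For each of the six orderings $(v,x,y)$ of a listed triangle, add the contribution of $x$ to the four counts at $(v,y)$. If $\{v,x\}$ is an edge of $B[P(y)]$, also join $(v,y)$ to $(x,y)$ in $\Lambda$.

For heavy $v$ and $y$, the contribution of heavy vertices to $c_i(v,y)$ is
\[
\sum_{x\text{ heavy}}\mathbf 1\{x\in A_i(v)\}\,\mathbf 1\{x\in N(y)\},
\]
and there is a similar expression for $r(v,y)$. All these contributions are given by four products of $h\times h$ matrices. Next apply Lemma \ref{lem:batch} to the subgraph of $B$ induced by the heavy vertices, using for each heavy $y$ the set of heavy members of $P(y)$. For every edge $\{v,x\}$ of the forest belonging to $y$, join $(v,y)$ to $(x,y)$ in $\Lambda$.

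Every edge of $\Lambda$ comes from an edge of some $B[P(y)]$. Conversely, every edge of $B[P(y)]$ is represented in $\Lambda$ by an edge or by a path. So the components of $\Lambda$ are those required in line 3. As $\Lambda$ has $O(e\Delta+h^2)$ edges, the total time is
\[
O(n+e+e\Delta)+h^{\omega+o(1)}.
\]
Taking $\Delta=0$ gives (i). Taking $\Delta=e^{(\omega-1)/(\omega+1)}$ and using $h\le2e/\Delta$ gives (ii).

For (iii) we check Proposition \ref{prop:crit} directly, and halt at the first violation. Take each $y$ in turn and mark the sets $N[y]$ and $P(y)$. For each $v\in N(y)$ and each $i$ with $y\in A_i(v)\setminus A_0(v)$, scan $A_i(v)$, halting if a vertex outside $N[y]$ appears. This checks (a) at $y$.

Now call $q\in P(y)$ a \emph{seed} if $A_0(q)$ contains some $b\in R(y)$. If $b\leftrightarrow y$ in $\G_i$, then $b\leftrightarrow q$ in $\G_i$, as in the proof of Proposition \ref{prop:crit}. So all seeds are found by scanning this list $A_i(b)$ for each $b\in R(y)$. Since $y\in A_i(b)\setminus A_0(b)$, the list has just been verified to lie in $N[y]$. Run a single search of $B[P(y)]$ from all the seeds. When a vertex $q$ is first reached, scan $A_0(q)$, which contains all its neighbours in $B$, and halt if a vertex outside $N[y]$ appears. This checks (b) at $y$.

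Each list scanned during the turn of $y$ belongs to some $v\in N(y)$ and is scanned at most twice in that turn. Each entry $x$ that is read either equals $y$, or forms a triangle with $v$ and $y$, or halts the whole algorithm. The total time is therefore $O(n+e+\tau)$.
\end{proof}

\subsection{ADMGs}

Let $\G$ be a summary graph. We find its districts by graph sketching, a technique due to \citet{ahn2012} and \citet{kapron2013}: when the names of the edges at all vertices of a set are added modulo $2$, the edges inside the set cancel. The new point is that sketches for all the sets $\an(\{v,w\})$ can be assembled from sketches for the $n$ sets $\an(v)$. Overlap between $\an(v)$ and $\an(w)$ would cause unwanted cancellation, and we avoid it by doubling the vertices.

Let $D$ be the undirected graph on $\V\times\{0,1\}$ in which $(a,i)$ and $(b,j)$ are adjacent whenever $a\leftrightarrow b$ in $\G$. It has fewer than $2n^2$ edges. For $v\ne w$ put
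\[
W_{vw}=(\an(v)\times\{0\})\cup(\an(w)\times\{1\}),
\]
which is a disjoint union. A bidirected path from $v$ to $w$ inside $\an(\{v,w\})$ lifts to $D[W_{vw}]$, by choosing any available copy of each nonendpoint. Conversely, a path in $D[W_{vw}]$ gives a bidirected walk inside $\an(\{v,w\})$. Hence
\begin{equation}\label{eq:lift}
w\in\dis_{\an(\{v,w\})}(v)\quad\Longleftrightarrow\quad(v,0)\text{ and }(w,1)\text{ are connected in }D[W_{vw}].
\end{equation}
When the pair $v,w$ is fixed and $C\subseteq W_{vw}$, we write $\partial C$ for the set of edges of $D$ between $C$ and $W_{vw}\setminus C$.

Let $L=\lceil\log_2(4n^2)\rceil$ and $M=\lceil12(\kappa+3)\ln n\rceil$. The algorithm has $M$ rounds. For each round $\rho$ and each edge $f$ of $D$, draw independently a \emph{level} $\lambda_\rho(f)\in\{0,\dots,L\}$ with
\[
\mathbb P(\lambda_\rho(f)\ge k)=2^{-k}\qquad(0\le k\le L).
\]
The \emph{sketch} $\sk_\rho(f)$ is an array of $L+2$ words, consisting of a \emph{header} and \emph{cells} numbered $0,\dots,L$. The header is the integer $2^{\lambda_\rho(f)}$. Cell $\lambda_\rho(f)$ holds the name of $f$, that is, its two endpoints in a fixed order. The other cells are zero. Writing $\oplus$ for bitwise addition modulo $2$, define
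\[
T_\rho[u,v,i]=\bigoplus\bigl\{\sk_\rho(f): f\text{ joins }u\text{ to a vertex of }\an(v)\times\{i\}\bigr\}
\]
for each vertex $u$ of $D$, each $v\in\V$ and each $i\in\{0,1\}$. For $C\subseteq W_{vw}$ let
\begin{equation}\label{eq:sum}
S_\rho(C)=\bigoplus_{u\in C}\bigl(T_\rho[u,v,0]\oplus T_\rho[u,w,1]\bigr).
\end{equation}
Algorithm 2 only ever computes two words of each such array.

\begin{table}[ht]
\caption{Algorithm 2: project a summary graph to a MAG}
\begin{center}
\fbox{\begin{tabular}{ll}
\textbf{Input}: & A summary graph $\G$\\
\textbf{Output}: & $\G^m$, with probability at least $1-n^{-\kappa}$\\
1 & start with the vertices and undirected edges of $\G$;\\
2 & \textbf{for} each $v\in\V$: compute $\an(v)$ and $\tail(v)$, and add $w\to v$ for all $w\in\tail(v)$;\\
3 & \textbf{for} $\rho=1,\dots,M$: draw the levels $\lambda_\rho$ and build the table $T_\rho$;\\
4 & \textbf{for} each pair $v<w$ such that neither is an ancestor of the other:\\
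5 & \quad partition $W_{vw}$ into singleton classes;\\
6 & \quad \textbf{for} $\rho=1,\dots,M$:\\
7 & \quad\quad \textbf{for} each class $C$ such that the header of $S_\rho(C)$ is nonzero:\\
8 & \quad\quad\quad let $k$ be the position of the highest nonzero bit of that header;\\
9 & \quad\quad\quad \textbf{if} cell $k$ of $S_\rho(C)$ names an edge of $\partial C$: select that edge;\\
10 & \quad\quad merge classes along all the selected edges;\\
11 & \quad \textbf{if} $(v,0)$ and $(w,1)$ are in the same class: add $v\leftrightarrow w$;\\
12 & \textbf{return} the graph constructed
\end{tabular}}
\end{center}
\end{table}

\begin{lemma}\label{lem:sample}
Fix $v$, $w$, $\rho$ and a set $C\subseteq W_{vw}$ with $\partial C\ne\emptyset$. With probability at least $1/6$ over the levels $\lambda_\rho$, lines 7--9 applied to $C$ select an edge.
\end{lemma}

\begin{proof}
As $W_{vw}$ is a disjoint union, the term for $u$ in \eqref{eq:sum} includes each edge from $u$ into $W_{vw}$ exactly once. So an edge inside $C$ is included twice in all, and an edge of $\partial C$ once. Hence $S_\rho(C)=\bigoplus_{f\in\partial C}\sk_\rho(f)$. Suppose that the largest level in $\partial C$ is attained by only one edge $f$. Then the highest nonzero bit of the header is in position $\lambda_\rho(f)$, and the cell with that number holds the name of $f$. So $f$ is selected.

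Let $d=|\partial C|$, $\ell=\lceil\log_2(2d)\rceil$ and $p=2^{-\ell}$. Then $\ell\le L$ and $1/4<dp\le1/2$. The largest level is attained only once if exactly one edge of $\partial C$ has level at least $\ell$. This has probability
\[
dp(1-p)^{d-1}\ge dp(1-dp)\ge\tfrac3{16}>\tfrac16.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:alg2}
The output of Algorithm 2 is always a subgraph of $\G^m$, and equals $\G^m$ with probability at least $1-n^{-\kappa}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:proj}, lines 1 and 2 give the correct undirected and directed edges. Line 9 selects only edges of $D[W_{vw}]$, so every class is connected in that graph. By \eqref{eq:lift} and Theorem \ref{thm:proj}(ii), line 11 never adds an incorrect edge.

Fix a pair $v,w$, and call a class $C$ \emph{open} if $\partial C\ne\emptyset$. Let $Z_\rho$ be the number of open classes after round $\rho$, so that $Z_0\le2n$. Only open classes take part in merges. If $z$ classes select an edge in a round, then each of them belongs to a group of at least two classes that are merged. The number of open classes therefore falls by at least $z/2$.

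The partition at the start of round $\rho$ depends only on the levels of earlier rounds. Conditioning on these and applying Lemma \ref{lem:sample} to each open class gives $\mathbb EZ_\rho\le\frac{11}{12}\mathbb EZ_{\rho-1}$. Hence
\[
\mathbb P(Z_M>0)\le\mathbb EZ_M\le2n\exp(-M/12)\le2n^{-\kappa-2}.
\]
If $Z_M=0$, the classes are the components of $D[W_{vw}]$, and line 11 treats the pair correctly. A union bound over fewer than $n^2/2$ pairs finishes the proof.
\end{proof}

\subsection{Complexity Of Algorithm 2}\label{sec:c2}

\begin{proof}[Proof of Theorem \ref{thm:admg}]
Correctness is Proposition \ref{prop:alg2}. Line 2 uses a constant number of graph searches for each vertex, so it takes $O(n(n+e))=O(n^3)$ time. The sketch of an edge has at most two nonzero words, so one entry of $T_\rho$ can be built in $O(n+L)=O(n)$ time. Each table has $4n^2$ entries, and so line 3 takes $O(Mn^3)$ time.

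Consider one round for one pair. By \eqref{eq:sum}, any single word of $S_\rho(C)$ can be computed in $O(|C|)$ time. The highest nonzero bit of a header is read from a precomputed table of size $2^{L+1}=O(n^2)$. The test in line 9 takes constant time, using the adjacency matrix of $D$ and an array of class labels. The classes have total size at most $2n$, so lines 7--9 take $O(n)$ time. Line 10 is a search of a graph with at most $2n$ nodes and $2n$ edges, followed by relabelling, and also takes $O(n)$ time. Thus lines 4--11 take $O(Mn^3)$ time, and the total is $O(n^3\log n)$.

For the deterministic bound, keep lines 1 and 2. For each $v$, apply Lemma \ref{lem:batch} to the graph of bidirected edges of $\G$ and the $n$ sets $\an(\{v,w\})$, $w\in\V$. This decides the condition in Theorem \ref{thm:proj}(ii) for all pairs in $n\cdot n^{\omega+o(1)}$ time.
\end{proof}

\subsection{Comparison To Previous Algorithms}

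Table \ref{tab:comp} lists the running times. The last two entries for MAGs never exceed $O(n^3)$. For ADMGs, the projection of \citet{hu2020} avoids our logarithmic factor when $e=O(n)$, and Theorem \ref{thm:lower}(ii) shows that its exponent is conditionally optimal in that case. Algorithm 2 attains the same exponent at every density.

\begin{table}[ht]
\caption{Time needed to decide Markov equivalence}\label{tab:comp}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Graphs & Source & Time\\
\hline
MAGs & \citet{ali2009} & $O(ne^4)$\\
& \citet{hu2020} & $O(ne^2)$\\
& \citet{claassen2022} & $O(n^4)$; $O(n)$ for bounded degree\\
& \citet{wienobst2022} & $O(n^3)$\\
& Theorem \ref{thm:mag}(iii) & $O(n+e+\tau)$\\
& Theorem \ref{thm:mag}(i), (ii) & $O(\min\{n^{2.372},\,n+e^{1.407}\})$\\
\hline
ADMGs & \citet{hu2020}, then \citet{wienobst2022} & $O(n^2(n+e))$, at worst $O(n^4)$\\
& Corollary \ref{cor:admg}, deterministic & $O(n^{3.372})$\\
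& Corollary \ref{cor:admg}, randomized & $O(n^3\log n)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\citet{wienobst2025} showed that latent projection, which turns a DAG with hidden variables into an ADMG, is computationally equivalent to Boolean matrix multiplication. Theorem \ref{thm:lower}(ii) is evidence that the further step from an ADMG to a MAG is strictly harder. It is also evidence that recognizing a MAG is harder than comparing two graphs that are known to be MAGs.

Two questions remain open. First, we do not know whether the near-cubic bound for ADMGs can be attained deterministically; our deterministic exponent equals $3$ only if $\omega=2$. Second, for MAGs our bounds match in terms of $n$ but not in terms of $e$. Under the triangle detection hypothesis they place the best exponent of $e$ between $\omega/2$ and $2\omega/(\omega+1)$.

\appendix

\section{Proofs from Section 3}\label{app:lower}

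Both reductions turn the question of whether certain sets are complete into a question of Markov equivalence. Let $\G$ be an ADMG, and let $U_1,\dots,U_p$ be sets of vertices that have no children in $\G$. Add new vertices $b_1,\dots,b_p$. Form $\G^{\leftrightarrow}$ by adding the edges $b_j\leftrightarrow u$ for all $j$ and all $u\in U_j$, and form $\G^{\to}$ by adding the edges $b_j\to u$ instead. If $\G$ is ancestral, then so are both of these graphs.

\begin{lemma}\label{lem:apex}
We have $(\G^{\leftrightarrow})^m=(\G^m)^{\leftrightarrow}$ and $(\G^{\to})^m=(\G^m)^{\to}$. Moreover, $\G^{\leftrightarrow}$ and $\G^{\to}$ are Markov equivalent if and only if every $U_j$ is complete in $\G^m$.
\end{lemma}

\begin{proof}
A nonendpoint of an inducing path is a collider and has a child. In both new graphs the vertices of $U_j$ have no children. The vertex $b_j$ has no children in $\G^{\leftrightarrow}$, and it cannot be a collider in $\G^{\to}$. So in either graph an inducing path that contains some $b_j$ is a single edge. Ancestral relations among the old vertices are unchanged, so the other inducing paths are exactly those of $\G$. The new edges keep their types under projection, because in $\G^{\leftrightarrow}$ neither endpoint of such an edge has a child. This proves the two identities.

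Now apply Proposition \ref{prop:crit} to the MAGs $\G_1=(\G^m)^{\leftrightarrow}$ and $\G_2=(\G^m)^{\to}$. Every old vertex $v$ has $A_1(v)=A_2(v)$, while $A_1(b_j)=U_j$ and $A_2(b_j)=\emptyset$. So condition (a) says exactly that each $U_j$ is complete. Each set $R(y)$ contains only new vertices. If $b_j\in A_0(q)$ then $q\in U_j$, so $q$ has no children and lies in no set $P(y)$. Hence condition (b) always holds.
\end{proof}

The first reduction uses the connection between triangles and complete neighbourhoods \citep[see][]{kratsch2006}. \citet{wienobst2021} earlier used triangle detection to give a lower bound for extending partially directed graphs.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $H$ be an undirected graph on $\{1,\dots,n\}$. Let $\G$ have a bidirected edge between each pair of distinct vertices that are nonadjacent in $H$, and no other edges. No vertex has a child, so $\G^m=\G$. For $j=1,\dots,n$ let $U_j$ be the set of neighbours of $j$ in $H$. Then $U_j$ is complete in $\G$ exactly when $j$ lies in no triangle of $H$. By Lemma \ref{lem:apex}, the graphs $\G^{\leftrightarrow}$ and $\G^{\to}$ equal their own projections, so they are MAGs, and they are Markov equivalent if and only if $H$ has no triangle. They have $2n$ vertices and can be built in $O(n^2)$ time.
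\end{proof}

The second reduction begins by splitting the variables into groups and listing the assignments to each group, following \citet{williams2005}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $\Pi$ be the given program. After adding at most two unused variables we may assume that $\nu=3k$. Write an input as $(\alpha,\beta,\gamma)$, with each part in $\{0,1\}^k$.

\emph{Step 1: a network.} Take one copy of $\Pi$ for each $\gamma$. In that copy, a node that queries a variable of the third group keeps only the arc consistent with $\gamma$, and we call this arc \emph{unconditional}. Every other arc carries a condition of the form $\alpha_j=i$ or $\beta_j=i$. Order the copies, and add an unconditional arc from the reject node of each copy but the last to the start of the next. Add a new node $s$ with an unconditional arc to the start of the first copy, and let $t$ be the reject node of the last copy. Call the resulting acyclic network $Q$.

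Given $(\alpha,\beta)$, call an arc \emph{live} if it is unconditional or its condition holds. Each node has at most one live outgoing arc, so following live arcs from any node leads to a unique final node. The two ends of a live arc have the same final node, and $t$ is its own final node. Hence $s$ and $t$ are connected by live arcs, ignoring directions, exactly when the final node of $s$ is $t$. This happens exactly when $\Pi$ rejects $(\alpha,\beta,\gamma)$ for every $\gamma$.

\emph{Step 2: an ancestral graph.} The graph $\G$ has three layers. The first has one vertex for each node of $Q$ and one for each arc. The second has vertices $X_*$, $Y_*$, $X_{j,i}$ and $Y_{j,i}$, for $1\le j\le k$ and $i\in\{0,1\}$. The third is $U=\{u_\alpha:\alpha\in\{0,1\}^k\}\cup\{w_\beta:\beta\in\{0,1\}^k\}$. The edges are as follows.
\begin{itemize}
\item[(E1)] Each arc of $Q$ is joined by bidirected edges to its two end nodes.
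\item[(E2)] An arc with condition $\alpha_j=i$ is a parent of $X_{j,i}$, and an arc with condition $\beta_j=i$ is a parent of $Y_{j,i}$. The node $s$ is a parent of $Y_*$. All other nodes, and all unconditional arcs, are parents of $X_*$.
\item[(E3)] The parents of $u_\alpha$ are $X_*$ and $X_{j,\alpha_j}$ for $1\le j\le k$. The parents of $w_\beta$ are $Y_*$ and $Y_{j,\beta_j}$ for $1\le j\le k$.
\item[(E4)] $u_\alpha\leftrightarrow s$ and $w_\beta\leftrightarrow t$, for all $\alpha$ and $\beta$.
\item[(E5)] $X_{j,0}\leftrightarrow X_{j,1}$, $\;Y_{j,0}\leftrightarrow Y_{j,1}$, $\;u_\alpha\leftrightarrow X_{j,1-\alpha_j}$ and $w_\beta\leftrightarrow Y_{j,1-\beta_j}$, for all $j$, $\alpha$ and $\beta$.
\end{itemize}
Directed edges go from one layer to the next, so $\G$ is acyclic and the vertices of $U$ have no children. Distinct vertices of one layer are not ancestors of each other. Neither $s$ nor $X_{j,1-\alpha_j}$ is an ancestor of $u_\alpha$, and neither $t$ nor $Y_{j,1-\beta_j}$ is an ancestor of $w_\beta$. So $\G$ is ancestral. It has $n=\Theta(2^k\sigma)$ vertices and $O(2^k(\sigma+k))=O(n)$ edges, and it can be built in $O(n)$ time.

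\emph{Step 3: equivalence and projection.} Suppose that $\alpha\ne\alpha'$, say with $\alpha_j=0$ and $\alpha'_j=1$. Then
\[
u_\alpha\leftrightarrow X_{j,1}\leftrightarrow X_{j,0}\leftrightarrow u_{\alpha'}
\]
is an inducing path. So the vertices $u_\alpha$ are pairwise adjacent in $\G^m$, and likewise the vertices $w_\beta$.

The set $\an(\{u_\alpha,w_\beta\})$ consists of $u_\alpha$, $w_\beta$, their parents, all nodes of $Q$ and the live arcs. It contains no edge of type (E5). By Theorem \ref{thm:proj} and Step 1, the vertices $u_\alpha$ and $w_\beta$ are therefore adjacent in $\G^m$ exactly when $\Pi$ rejects $(\alpha,\beta,\gamma)$ for every $\gamma$. Thus $\Pi$ is unsatisfiable if and only if $U$ is complete in $\G^m$. This can be read from the projection. By Lemma \ref{lem:apex} with the single set $U$, it can also be decided by testing $\G^{\leftrightarrow}$ and $\G^{\to}$ for equivalence. Both are ancestral and have $O(n)$ edges.

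\emph{Step 4: maximality.} Make two changes. In Step 1, identify all the accept nodes and let this node be $t$. In Step 2, omit the edges (E5). The same arguments show that $u_\alpha$ and $w_\beta$ are now adjacent in $\G^m$ exactly when $\Pi$ accepts $(\alpha,\beta,\gamma)$ for some $\gamma$. We claim that the projection creates no other adjacencies.

Let $\langle a,q_1,\dots,q_m,b\rangle$ be an inducing path with $m\ge1$. Its first edge has an arrowhead at $q_1$ and $\G$ is ancestral, so $q_1\notin\an(a)$, and hence $q_1\in\an(b)$. Similarly $q_m\in\an(a)\setminus\an(b)$. In particular, both $a$ and $b$ have parents. If $a\to q_1$, then $q_m\in\an(a)\subseteq\an(b)$, a contradiction. So $a\leftrightarrow q_1$, and similarly $b\leftrightarrow q_m$. Only the vertices of $U$ have both a parent and a sibling, so $a,b\in U$. If $a=u_\alpha$ then $q_1=s\in\an(b)$, so $b$ is some $w_\beta$. If $a=w_\beta$ then $q_1=t\in\an(b)$, so $b$ is some $u_\alpha$. This proves the claim. It follows that $\G$ is maximal if and only if $\Pi$ is unsatisfiable.

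In each of the three cases, an $O(n^{3-\varepsilon})$ algorithm decides satisfiability in time
\[
O\bigl((2^{\nu/3}\sigma)^{3-\varepsilon}\bigr)=O\bigl(\sigma^3\,2^{(1-\varepsilon/3)\nu}\bigr).
\]
This reduction and the one for (i) are deterministic and make a single call, so they also apply to randomized algorithms.
\end{proof}

\section{Proof of Lemma \ref{lem:batch}}\label{app:batch}

We combine Bor\r{u}vka's method of merging trees with the following theorem of \citet{alon1996}. Given $h\times h$ Boolean matrices $E$ and $F$, one can deterministically compute their Boolean product in $h^{\omega+o(1)}$ time, together with a \emph{witness} for each nonzero entry $(u,j)$. A witness is an index $z$ with $E_{uz}=F_{zj}=1$.

\begin{proof}
Number the vertices $0,\dots,h-1$, and let $E$ be the adjacency matrix of $H$. For each $j$ maintain a forest in $H[W_j]$ with vertex set $W_j$, initially without edges. Let $\ell_j(u)$ be the least vertex in the tree containing $u$. Call a tree \emph{open} if some edge of $H[W_j]$ leaves it.

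One round proceeds as follows. For each of the $\lceil\log_2h\rceil$ bit positions $k$ and each $i\in\{0,1\}$, define the matrix $F^{k,i}$ by
\[
F^{k,i}_{zj}=1\quad\Longleftrightarrow\quad z\in W_j\text{ and bit }k\text{ of }\ell_j(z)\text{ is not }i,
\]
and compute the Boolean product $EF^{k,i}$ with witnesses. A vertex $u\in W_j$ has a neighbour in another tree of the $j$th forest exactly when, for some $k$, entry $(u,j)$ of $EF^{k,i}$ is nonzero, where $i$ is bit $k$ of $\ell_j(u)$. The witness is then such a neighbour. In this way we find an edge leaving every open tree of every forest. Choose one for each open tree, add these edges while discarding any that would close a cycle, and recompute the labels.

Every open tree is merged with at least one other open tree, so in each forest the number of open trees is at least halved. After $\lfloor\log_2h\rfloor+1$ rounds none is left, and all the forests are spanning. Each round uses $O(\log h)$ products with witnesses and $O(h^2\log h)$ further operations. The total time is $h^{\omega+o(1)}$.
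\end{proof}

\end{document}
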